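\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\lev}{lev}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\NN}{\mathcal N}
\newcommand{\II}{\mathcal I}
\newcommand{\GG}{\mathcal G}
\newcommand{\ve}{\varepsilon}
\newcommand{\isdef}{\overset{\mathrm{def}}{=}}
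\newcommand{\raising}[2]{\left(#1\right)^{\overline{#2}}}
\newcommand{\HGF}[5]{{}_{#1}F_{#2}\left(\genfrac{}{}{0pt}{}{#3}{#4};#5\right)}

\title[Zeros of hypergeometric polynomials with arbitrary parameters]{All limit zero distributions of generalized hypergeometric polynomials. Resonant and degenerate parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all weak-* limits of the zero-counting measures of the polynomials ${}_{s+1}F_t(-n,\bm a_n;\bm b_n;n^{t-s}x)$, for every $s$ and $t$, assuming only that the complex vectors $\bm a_n/n$ and $\bm b_n/n$ converge. For real parameters outside some exceptional ranges, Mart\'{\i}nez-Finkelshtein, Morales and Perales computed the $S$-transform of these limits, which does not identify them when the zeros are complex. We show that the logarithmic potential of each limit is the maximum of finitely many explicitly defined functions, shifted by the exponential rates of finitely many trigonometric polynomials in the parameters. This gives a necessary and sufficient condition for convergence.

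We deduce a convergence theorem for all parameters that are linear in $n$. We also show that, already for ${}_4F_3$, the limit is not determined by the rates at which linear combinations of the parameters approach the integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic question about a terminating hypergeometric series is where its zeros go when the degree and the parameters grow together. The natural setting is the sequence
\begin{equation}\label{pn}
p_n(x)=\HGF{s+1}{t}{-n,\ \bm a_n}{\bm b_n}{n^{t-s}x},
\end{equation}
under the assumption that
\begin{equation}\label{AB}
\lim_n \frac{\bm a_n}{n}=\bm A\in\C^s,\qquad \lim_n\frac{\bm b_n}{n}=\bm B\in\C^t .
\end{equation}

Mart\'{\i}nez-Finkelshtein, Morales and Perales \cite[Theorems 3.9 and 3.11]{MMP} treated all orders at once, by factoring $p_n$ under the finite free multiplicative convolution. For real parameters with
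\begin{equation}\label{old}
A_i\notin[-1,0),\qquad B_j\ne-1,\qquad A_i\neq B_j,
\end{equation}
their theorem gives the $S$-transform of any weak-* limit $\mu$ of the zero-counting measures:
\begin{equation}\label{Str}
\mathcal S_\mu(z)=\frac{\prod_{i=1}^s(z+A_i+1)}{\prod_{j=1}^t(z+B_j+1)}.
\end{equation}
In terms of the Cauchy transform $\GG_\mu$, the function $y=x\,\GG_\mu(x)$ solves, near infinity,
\begin{equation}\label{curve}
y\prod_{j=1}^t(y+B_j)=x\,(y-1)\prod_{i=1}^s(y+A_i).
\end{equation}
This fixes the moments $\int x^k\,d\mu$, and hence $\mu$ itself if the zeros are real. The real-rooted case has since been developed further in \cite{AFPU,JKM}. If the zeros are complex, the moments determine neither $\mu$ nor whether the sequence converges.

The missing information is of an arithmetic nature. Kuijlaars and McLaughlin \cite{KM} discovered that for Laguerre polynomials with $-1<B<0$ there is a one-parameter family of limits, and that the exponential rate of $\dist(b_n,\Z)$ selects one of them. Kuijlaars and Mart\'{\i}nez-Finkelshtein \cite{KMF} found the same phenomenon for Jacobi polynomials, where the two parameters and their sum play this role. We refer to such effects as \textbf{resonances}. Jacobi polynomials with complex parameters were studied in \cite{MMT}, and some ${}_2F_1$ families with $A=B$ in \cite{DG,AB2}. In higher order, the closest work that we know is that of Abathun and B{\o}gvad \cite{AB1}, which builds on \cite{BBS}. For $s=t$ and parameters linear in $n$, under some nondegeneracy assumptions, they show that limits of subsequences satisfy \eqref{curve} almost everywhere and are carried by level curves of harmonic functions. As they point out, this does not say which curves occur.

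In this paper we solve the problem for every order, with no hypothesis other than \eqref{AB}. All resonant sequences are included, as are all the cases excluded by \eqref{old}. In Section~\ref{sec:system} we construct finitely many polynomials $T_I$ with integer coefficients, which are minors of an explicit matrix, and continuous functions $E_I$, which are built from mountain-pass values of elementary harmonic functions. Theorem~\ref{thm:size} expresses the size of $p_n$ and its first derivatives through these objects, up to a power of $n$ and uniformly in the parameters. Our main result, Theorem~\ref{thm:main}, follows from it: the limits of the zero-counting measures are exactly the measures
\[
\frac1{2\pi}\,\Delta\max_I\,(\tau_I+E_I),
\]
completed by a mass at infinity, where $(\tau_I)$ runs over the limit points of the suitably normalized vector of rates $\frac1n\log|T_I(e^{2\pi i\bm a_n},e^{2\pi i\bm b_n})|$. Theorem~\ref{thm:structure} rewrites this maximum in terms of the branches of \eqref{curve}, and Corollary~\ref{cor:S} recovers \eqref{Str}, now for complex parameters.

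Section~\ref{sec:linear} deals with parameters that are linear in $n$. For these the zeros always have a limit distribution along each residue class modulo some integer, once a set of degrees of density zero is removed. In Section~\ref{sec:examples} we show that in higher order resonances can be nonlinear, so that the description known for Laguerre and Jacobi polynomials does not extend.

The proof starts from two classical objects, the Mellin--Barnes integrands of the hypergeometric equation and the difference equation for the Stieltjes function of a discrete semiclassical weight (see, e.g., \cite{DM}). The use of mountain passes comes from the method of steepest descent. However, we make no local analysis at a saddle point, and for this reason coalescing parameters need no separate treatment. We have not tried to minimize the family $(T_I)$, which is large, and we make no claims about individual zeros.

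\section{Preliminaries}

\subsection{Notation}

The integers $s,t\ge0$ are fixed, and
\[
N\isdef s+t+2,\qquad d\isdef\max\{s,t\}+1 .
\]
We write $\raising{a}{m}=a(a+1)\cdots(a+m-1)$; for a vector, the product is taken over its entries. With $\theta=x\,d/dx$, we measure the size of $p_n$ at a point $x$ by
\[
\|p_n\|_x\isdef\max_{0\le j<d}\bigl|(\theta/n)^jp_n(x)\bigr|.
\]

We fix a constant $K>1$, which will bound the scaled parameters. For $x\in\C\setminus\{0,1\}$ we use the principal value of $\log x$, and put
\[
M=M(x)\isdef\frac{100NK(1+|x|)}{\min\{1,|x|,|1-x|\}}.
\]
In all estimates $n\geq 2$, and $x$ stays in a compact subset of $\C\setminus\{0,1\}$. Implied constants depend only on this set and on $s,t,K$. The notation $X\lesssim Y$ means that $X\le n^CY$ for such a constant $C$, and $X\asymp Y$ means that $X\lesssim Y\lesssim X$.

\subsection{Hypergeometric polynomials}

Let $\bm a\in\C^s$ and $\bm b\in\C^t$. The polynomial
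\begin{equation}\label{series}
p_n(x)=\sum_{m=0}^n\frac{\raising{-n}{m}\raising{\bm a}{m}}{\raising{\bm b}{m}}\,\frac{(n^{t-s}x)^m}{m!}
\end{equation}
is defined when no $b_j$ belongs to $\{0,-1,\dots,1-n\}$, which we always assume. Its degree may be less than $n$.

Put $a_0=-n$ and $b_0=1$, and list $a_0,\dots,a_s,b_0,\dots,b_t$ as $c_1,\dots,c_N$. We assume that $|c_j|+1<Kn$. Let $\ve_j=1$ if $c_j$ is one of the $a$'s and $\ve_j=-1$ otherwise, and let
\begin{equation}\label{sigma}
\sigma_j\isdef\frac1n\Bigl(\frac12-\frac{\ve_j}4-c_j\Bigr),\qquad \xi_j\isdef n\Re\sigma_j,\qquad \omega_j\isdef e^{2\pi ic_j}.
\end{equation}
Thus $|\sigma_j|\le K$ and $|\omega_j|=e^{2\pi n\Im\sigma_j}$. We order the list so that $\xi_1\le\dots\le\xi_N$, breaking ties in any way, and call the resulting ordering of the $N$ symbols an \textbf{arrangement}. Let $k_0$ and $k_1$ be the positions of $b_0$ and $a_0$. Then
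\[
\xi_{k_0}=-\tfrac14,\qquad \xi_{k_1}=n+\tfrac14,\qquad k_0<k_1,\qquad \omega_{k_0}=\omega_{k_1}=1 .
\]
For $0\le k\le N$ define
\[
\kappa_k\isdef\prod_{\substack{k_0<j\le k\\ \ve_j=1}}(1-\omega_j)\prod_{\substack{k<j<k_1\\ \ve_j=-1}}(1-\omega_j)\quad\text{if }k_0\le k<k_1,\qquad \kappa_k\isdef0\quad\text{otherwise.}
\]

Throughout, $q=e^{2\pi iz}$. By the reflection formula, the function
\[
\Gamma^\flat(z)\isdef(1-q)\Gamma(z)=-\frac{2\pi i\,e^{i\pi z}}{\Gamma(1-z)}
\]
is entire. For $0\le k\le N$ we consider the Mellin--Barnes integrands
\begin{equation}\label{Fk}
F_k(z)\isdef x^z\prod_{j\le k}\bigl(n^{-z-c_j}\Gamma(z+c_j)\bigr)^{\ve_j}\prod_{j>k}\bigl(n^{-z-c_j}\Gamma^\flat(z+c_j)\bigr)^{\ve_j}.
\end{equation}
The shifts in \eqref{sigma} are chosen so that, with $\xi_0=-\infty$ and $\xi_{N+1}=+\infty$,
\begin{equation}\label{holo}
\begin{aligned}
F_k&\ \text{ is holomorphic for }\ \xi_k-\tfrac14<\Re z<\xi_{k+1}+\tfrac14,\\
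1/F_k&\ \text{ is holomorphic for }\ \xi_k-\tfrac34<\Re z<\xi_{k+1}+\tfrac34 .
\end{aligned}
\end{equation}
For $1\le j\le N$, write $(j',j'')=(j-1,j)$ if $\ve_j=1$, and $(j',j'')=(j,j-1)$ if $\ve_j=-1$. The definitions give
\begin{equation}\label{trans}
F_{j'}=(1-\omega_jq)F_{j''},\qquad \kappa_{j''}=(1-\omega_j)\kappa_{j'} .
\end{equation}
With $P(y)=\prod_{i=0}^s(y+a_i/n)$ and $Q(y)=\prod_{j=0}^t(y+(b_j-1)/n)$, we also have
\begin{equation}\label{rec}
Q\Bigl(\frac{z+1}n\Bigr)F_k(z+1)=xP\Bigl(\frac zn\Bigr)F_k(z).
\end{equation}

We normalize $p_n$ by the factor
\[
\gamma\isdef\prod_{j=1}^N\bigl(n^{-c_j}\Gamma_j(c_j)\bigr)^{\ve_j},\qquad
\Gamma_j\isdef\begin{cases}\Gamma^\flat,&\text{if }\ve_j=1,\ j>k_0,\ \text{ or }\ \ve_j=-1,\ j>k_1,\\ \Gamma,&\text{otherwise.}\end{cases}
\]
Here $\Gamma^\flat$ is evaluated only where $\Re c_j\le\frac12$, and $\Gamma$ only at numbers $a_i$ with $\Re a_i\ge\frac12$ or $b_j$ with $\Re b_j\ge\frac12-n$. Hence $\gamma$ is finite and nonzero, and it is continuous in the parameters for a fixed arrangement.

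Let $w_m$ be $\gamma$ times the $m$-th term of \eqref{series}, and let $w_m=0$ for integers $m\notin[0,n]$. Suppose for a moment that
\begin{equation}\label{gen}
c_j\notin\Z\quad\text{for } j\ne k_0,k_1 .
\end{equation}
Then $\gamma=\kappa_{k_0}F_{k_0}(0)$, and \eqref{trans}--\eqref{rec} yield
\begin{equation}\label{wm}
w_m=\kappa_kF_k(m)\neq0,\qquad 0\le m\le n,\quad k_0\le k<k_1 .
\end{equation}

Finally, we introduce a linear functional on polynomials and its Stieltjes function,
\[
\Lambda(f)\isdef\sum_{m=0}^nw_mf\Bigl(\frac mn\Bigr),\qquad W(z)\isdef-\frac1{2\pi i}\sum_{m=0}^n\frac{w_m}{z-m}.
\]
The quantity that we want to estimate is
\[
\mm\isdef|\gamma|\,\|p_n\|_x=\max_{0\le j<d}|\Lambda(y^j)|.
\]
Since $Q(0)=P(1)=0$, the relation $Q(\frac{m+1}n)w_{m+1}=xP(\frac mn)w_m$ holds for all $m\in\Z$. Therefore, for every polynomial $f$,
\begin{equation}\label{pearson}
\Lambda\bigl(Q(y)f(y)-xP(y)f(y+1/n)\bigr)=0 .
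\end{equation}

\begin{lemma}\label{lem:W}
We have $\mm>0$, and $|W(z)|\le\mm$ for $|z|\ge n(M-1)$. Moreover,
\[
V(z)\isdef Q\Bigl(\frac{z+1}n\Bigr)W(z+1)-xP\Bigl(\frac zn\Bigr)W(z)
\]
is a polynomial, and $|V(z)|\lesssim\mm$ for $|z|\le2nM$.
\end{lemma}

\begin{proof}
Let $r=3M/100$, and give polynomials the submultiplicative norm $|f|_r=\sum_i|f_i|r^i$. We claim that $|\Lambda(y^j)|\le r^j\mm$ for $j\le n$. This is clear for $j<d$. For $d\le j\le n$, by \eqref{pearson}, $\Lambda$ annihilates
\[
g=Q(y)\,y^{j-d}-x\,P(y)(y+1/n)^{j-d}.
\]
The two products here are monic, and the moduli of the zeros of each add up to at most $NK$. The polynomial $g$ has degree $j$ and leading coefficient $g_j\in\{1,-x,1-x\}$. Thus
\[
|g-g_jy^j|_r\le(1+|x|)\bigl(r^j(e^{NK/r}-1)+r^{j-1}\bigr)\le3NK(1+|x|)r^{j-1}\le|g_j|r^j,
\]
and the claim follows by induction.

The absolute values of the coefficients of the $m$-th Lagrange polynomial for the points $0,\frac1n,\dots,1$ add up to at most $2^nn^n/(m!\,(n-m)!)\le(2e)^n\binom nm$. Hence $\sum_m|w_m|\le(4er)^n\mm$. Since $w_0\ne0$, this gives $\mm>0$. It also gives $|\Lambda(y^j)|\le(11r)^j\mm$ for all $j\ge0$. As $M-1\ge22r$, the bound for $W$ follows from its expansion at infinity.

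By the recurrence for $w_m$,
\[
V(z)=-\frac1{2\pi i}\sum_{m}w_m\left(\frac{Q(\frac{z+1}n)-Q(\frac mn)}{z+1-m}-x\,\frac{P(\frac zn)-P(\frac mn)}{z-m}\right).
\]
The expression in parentheses is a polynomial in $z/n$ and $m/n$, of degree less than $d$ and with bounded coefficients. This proves the last assertion.
\end{proof}

\subsection{Zero-counting measures and integral transforms}

The \textbf{zero-counting measure} $\chi(p_n)$ gives mass $1/n$ to each zero of $p_n$, counted with multiplicity, and mass $1-(\deg p_n)/n$ to $\infty$. Weak-* convergence refers to the Riemann sphere $\overline\C$. For a probability measure $\mu$ on $\overline\C$ we define its \textbf{potential} and its \textbf{Cauchy transform} by
\[
u_\mu(x)\isdef\int_\C\log\frac{|x-\zeta|}{\sqrt{1+|\zeta|^2}}\,d\mu(\zeta),\qquad \GG_\mu(x)\isdef\int_\C\frac{d\mu(\zeta)}{x-\zeta}.
\]
In the sense of distributions on $\C$, we have $\GG_\mu=2\partial u_\mu$ and $\mu=\frac1{2\pi}\Delta u_\mu=\frac1\pi\bar\partial\GG_\mu$. In particular, $u_\mu$ determines $\mu$.

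The next lemma is a version of a standard argument; compare \cite{BR,BBS,AB1}.

\begin{lemma}\label{lem:pot}
Assume \eqref{AB}, and let $\chi(p_n)\to\mu$ along a subsequence. Then $y=x\,\GG_\mu(x)$ satisfies \eqref{curve} almost everywhere. There are constants $C_n$ such that, along a further subsequence, $\frac1n\log\|p_n\|_x+C_n\to u_\mu(x)$ almost everywhere.
\end{lemma}

\begin{proof}
Both kernels above, extended by $0$ at $\zeta=\infty$, are continuous maps from $\overline\C$ to $L^1_{\rm loc}(\C)$. Hence $\frac1n\log|p_n|+C_n\to u_\mu$ for suitable $C_n$, and $p_n'/(np_n)\to\GG_\mu$, both in $L^1_{\rm loc}$. For $m\geq2$, summing over the zeros $\zeta$ of $p_n$, we have
\[
\Bigl|n^{-m}\sum(x-\zeta)^{-m}\Bigr|^{3/(2m)}\le n^{-3/2}\sum|x-\zeta|^{-3/2}\longrightarrow0\quad\text{in }L^1_{\rm loc}.
\]
Pass to a subsequence along which these limits hold almost everywhere. Newton's identities give $p_n^{(j)}/(n^jp_n)\to\GG_\mu^j$, and so $(\theta/n)^jp_n/p_n\to y^j$, almost everywhere. Thus $\|p_n\|_x/|p_n(x)|$ has a finite nonzero limit for almost every $x$. Equation \eqref{curve} is the limit of $Q(\theta/n)p_n=xP(\theta/n)p_n$, which is \eqref{pearson} with $f=1$.
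\end{proof}

\subsection{Definable functions}\label{sec:omin}

To describe supports we use the o-minimal structure $\R_{\rm an,exp}$, in which $\log|z|$ and the branches of $\arg z$ on half-planes are definable. We need two facts.

First, the connected components of a definable set are path connected, and in a definable family of sets the relation ``two points lie in the same component'' is definable \cite[Chapters 3, 6 and 9]{vdD}.

Second, given finitely many definable sets and functions in the plane, there is a finite partition of the plane, compatible with the sets, into definable cells: points, analytic arcs and simply connected domains, on each of which the functions are real analytic \cite{vdDM}. Near infinity the arcs are disjoint curves tending to $\infty$, which cut a punctured neighborhood of $\infty$ into finitely many sectors.

\section{General results}

\subsection{Height functions and a linear system}\label{sec:system}

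The construction below is motivated by Lemma~\ref{lem:W} and \eqref{rec}. They show that $W/F_k$ is nearly $1$-periodic, and that its $\ell$-th Fourier coefficient is nearly constant on each connected set where $|F_kq^\ell|$ is much larger than $\mm$. We record these constraints in a finite linear system.

Fix an arrangement. In this subsection, $\bm\sigma\in\C^N$ is any vector with $|\sigma_j|\le K$ and $\Re\sigma_1\le\dots\le\Re\sigma_N$. The vertical segments
\[
\Upsilon_j\isdef\{\Re\sigma_j+i\eta:\ |\eta|\le M\},\qquad 1\le j\le N,
\]
cut the square $\mathcal Q=\{|\Re y|\le M,\ |\Im y|\le M\}$ into closed rectangles $S_0,\dots,S_N$, where $\Upsilon_j$ separates $S_{j-1}$ from $S_j$. Some of them may reduce to segments. For $\ell\in\Z$, the \textbf{height function} on $S_k$ is
\[
h_{k,\ell}(y)\isdef\Re\Bigl[y(\log x+2\pi i\ell)+\sum_{j=1}^N\ve_j(y-\sigma_j)\bigl(\log(y-\sigma_j)-1\bigr)\Bigr],
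\]
with $\arg(y-\sigma_j)\in[-\frac\pi2,\frac\pi2]$ for $j\le k$, and $\arg(y-\sigma_j)\in[\frac\pi2,\frac{3\pi}2]$ for $j>k$. It is continuous on $S_k$, and it varies by $O(n^{-1}\log n)$ over distances $O(1/n)$. The \textbf{pass height} between two points or subsets $X,Y$ of $S_k$ is
\[
D_{k,\ell}(X,Y)\isdef\sup\bigl\{\min\nolimits_{\mathcal C} h_{k,\ell}:\ \mathcal C\text{ is a path in }S_k\text{ from }X\text{ to }Y\bigr\}.
\]

On each $\Upsilon_j$ we choose $N$ labeled points, not necessarily distinct, which we call \textbf{nodes}. They are \textbf{adapted} if, for all $j$ and $\ell$, the function $h_{j'',\ell}$ is monotone on each of the pieces into which its nodes cut $\Upsilon_j$.

\begin{lemma}\label{lem:h}
\leavevmode
\begin{enumerate}
\item[(i)] As a function of $\Im y$, $h_{k,\ell}$ is nonincreasing if $\ell\ge N$, and nondecreasing if $\ell\le-N$.
\item[(ii)] On $\Upsilon_j$ we have $h_{j'',\ell}=\min\{h_{j',\ell},\ h_{j',\ell-1}-2\pi\Im\sigma_j\}$.
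\item[(iii)] Adapted nodes exist.
\end{enumerate}
\end{lemma}

\begin{proof}
Away from the points $\sigma_m$,
\begin{equation}\label{dh}
\frac{\partial h_{k,\ell}}{\partial\Im y}=-2\pi\ell-\arg x-\sum_m\ve_m\arg(y-\sigma_m).
\end{equation}
Since $\pi+\frac32\pi N\le2\pi N$, this gives (i).

For $y=\sigma_j+i\eta$, the two determinations of $\arg(y-\sigma_j)$ agree if $\eta>0$ and differ by $2\pi$ if $\eta<0$. Hence $h_{j'',\ell}=h_{j',\ell}+2\pi\min\{0,\eta\}$. Also $h_{j',\ell-1}=h_{j',\ell}+2\pi\Im y$, and (ii) follows.

On $\Upsilon_j$, the expression
\[
\Im\Bigl[x\prod_{\ve_m=1}(y-\sigma_m)\prod_{\ve_m=-1}\overline{(y-\sigma_m)}\Bigr]
\]
is a polynomial in $\Im y$ of degree at most $N$. It vanishes at the points $\sigma_m\in\Upsilon_j$ and at the zeros of \eqref{dh}. If it is not identically zero, we include its zeros on $\Upsilon_j$ among the nodes. Otherwise \eqref{dh} takes values in $\pi\Z$, so it is constant between the points $\sigma_m\in \Upsilon_j$, and we include these points. This proves (iii).
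\end{proof}

The \textbf{marks} of $S_k$ are the nodes of $\Upsilon_k$ (if $k\ge1$), the nodes of $\Upsilon_{k+1}$ (if $k<N$), and the two sets
\[
\partial^\pm_k\isdef S_k\cap\partial\mathcal Q\cap\{\pm\Im y\ge0\}.
\]
Marks with different labels count as different. We introduce an unknown $\rho_{k,\ell}(\nu)$ for each $k$, each $|\ell|\le N$ and each node $\nu$ among the marks of $S_k$. There are $e=2N^2(2N+1)$ of these. With one more unknown $\lambda$, we set
\begin{equation}\label{conv}
\begin{gathered}
\rho_{k,\ell}(\partial_k^+)=0,\qquad \rho_{k,\ell}(\partial_k^-)=\lambda\kappa_k\qquad\text{for }|\ell|\le N,\\
\rho_{k,\ell}\equiv0\quad\text{for }\ell<-N,\qquad \rho_{k,\ell}\equiv\lambda\kappa_k\quad\text{for }\ell>N .
\end{gathered}
\end{equation}
Consider the following linear forms $L(\rho,\lambda)$, each with a real number $\lev L$, its \textbf{level}:
\begin{align}
&\rho_{k,\ell}(\nu)-\rho_{k,\ell}(\tilde\nu),&&\lev=D_{k,\ell}(\nu,\tilde\nu),\label{formA}\\
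&\rho_{j'',\ell}(\nu)-\rho_{j',\ell}(\nu)+\omega_j\,\rho_{j',\ell-1}(\nu),&&\lev=h_{j'',\ell}(\nu).\label{formB}
\end{align}
In \eqref{formA}, $\nu\ne\tilde\nu$ are marks of $S_k$ and $|\ell|\le N$. In \eqref{formB}, $\nu$ is a node of $\Upsilon_j$ and $-N\le\ell\le N+1$. The coefficients of these forms are integer polynomials in the $s+t$ variables $\omega_j$, $j\ne k_0,k_1$, and depend only on the arrangement. The levels depend on $x$, on $\bm\sigma$ and on the nodes.

\begin{definition}\label{def:TE}
For a set $I$ of $e+1$ labeled forms, let $T_I\in\Z[\bm\omega]$ be their determinant, defined up to sign. Let $\II$ be the family of those $I$ for which $T_I$ is not the zero polynomial. For $I\in\II$, put
\[
E_I(x;\bm\sigma)\isdef\max\Bigl(\sum_{L\in I}\lev L-\sum_{k,\ell,\nu}h_{k,\ell}(\nu)\Bigr).
\]
The second sum runs over the $e$ unknowns $\rho_{k,\ell}(\nu)$, and the maximum is over all positions of the nodes.
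\end{definition}

\begin{lemma}\label{lem:E}
The levels and the functions $E_I$ are jointly continuous in all their variables for $x\notin\R$. For any fixed $x\neq 0,1$ they are continuous in the remaining variables. Each $E_I(\,\cdot\,;\bm\sigma)$ is definable in $\R_{\rm an,exp}$.
\end{lemma}

\begin{proof}
Parametrize each $S_k$ affinely by the unit square. The sets $\partial_k^\pm$ then correspond to fixed sets, the nodes range over a fixed compact set, and the heights are jointly continuous. A pass height is $1$-Lipschitz with respect to the uniform norm of the height function, and continuous in the endpoints. This proves continuity. Moreover, $D_{k,\ell}(X,Y)$ is the supremum of the numbers $c$ for which a component of $\{h_{k,\ell}\ge c\}$ meets both $X$ and $Y$. So definability follows from Section~\ref{sec:omin}.
\end{proof}

\subsection{Size of a hypergeometric polynomial}

From now on $\bm\sigma$ and $\bm\omega$ are again given by \eqref{sigma}.

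\begin{theorem}\label{thm:size}
Uniformly for $n\ge2$, for all complex parameters with $|c_j|+1<Kn$, and for $x$ in compact subsets of $\C\setminus\{0,1\}$,
\begin{equation}\label{size}
\log\bigl(|\gamma|\,\|p_n\|_x\bigr)=\max_{I\in\II}\bigl\{\log|T_I(\bm\omega)|+nE_I(x;\bm\sigma)\bigr\}+O(\log n).
\end{equation}
In particular, the numbers $T_I(\bm\omega)$ do not all vanish.
\end{theorem}

Small imaginary perturbations of the parameters preserve the arrangement, and both $\mm$ and $\max_I|T_I|e^{nE_I}$ are continuous under them. Hence we may assume \eqref{gen} in the rest of this subsection. Put
\[
\|\rho\|\isdef\max_{k,\ell,\nu}|\rho_{k,\ell}(\nu)|\,e^{nh_{k,\ell}(\nu)},\qquad \NN(\rho,\lambda)\isdef\max_L|L(\rho,\lambda)|\,e^{n\lev L},
\]
where the first maximum is over the $e$ unknowns. A pass height from a node is at most the height of that node. Together with Lemma~\ref{lem:h}(ii), this shows that
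\begin{equation}\label{triv}
\NN(\rho,0)\le3\|\rho\| .
\end{equation}

Let $\delta=1/(100N)$. We call $z$ \textbf{regular} if $\dist(z+c_j,\Z)\ge\delta$ for all $j$. At regular points, $1/(1-q)$ and $q/(1-q)$ are bounded. A disk of radius $\frac14$ contains at most $N$ points of $\bigcup_j(\Z-c_j)$, and $2N\delta<\frac1{20}$. So every point of $\C$ is the center of a \textbf{regular circle}, by which we mean a circle of regular points with radius in $(\frac1{10},\frac3{20})$.

\begin{lemma}\label{lem:stirling}
Let $y\in S_k$, $|\ell|\le N+1$ and $|z-ny|\le2$. If $z$ is regular, or if $y\in\partial\mathcal Q$, then $|F_k(z)q^\ell|\asymp e^{nh_{k,\ell}(y)}$. The function
\[
G_k(z)\isdef xP\Bigl(\frac{z-1/2}n\Bigr)F_k(z-1/2)
\]
has no zeros or poles for $\xi_k-\frac14<\Re z<\xi_{k+1}+\frac14$, and $|G_k(z)q^\ell|\asymp e^{nh_{k,\ell}(y)}$ at $z=ny$.
\end{lemma}

\begin{proof}
Suppose that $\Re v\ge0$, $v=O(n)$, $w-v=O(1)$, and that $w$ is at distance at least $\delta$ from the poles of $\Gamma$. Stirling's formula gives
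\[
\log|\Gamma(w)|=\Re(v\log v-v)+O(\log n).
\]
Apply it with $w=z+c_j$, $v=n(y-\sigma_j)$ for $j\le k$, and with $w=1-z-c_j$, $v=n(\sigma_j-y)$ for $j>k$. Under either hypothesis these $w$ stay away from the poles. The factor $e^{i\pi z}$ in $\Gamma^\flat$ accounts for the choice of $\arg(y-\sigma_j)$ when $j>k$. This proves the first assertion.

The function $x^{-1/2}G_k$ is obtained from \eqref{Fk} by replacing each $c_j$ with $c_j+\ve_j/2$. For $\xi_k\le\Re z\le\xi_{k+1}$, all the corresponding numbers $w$ have $\Re w\ge\frac14$. The remaining assertions follow.
\end{proof}

\begin{lemma}\label{lem:upper}
For any nodes there is a vector $\rho^*$ with $\NN(\rho^*,1)\lesssim\mm$.
\end{lemma}

\begin{proof}
For $|\ell|\le N+1$ and nonreal $z$ in the strip $\xi_k-\frac14<\Re z<\xi_{k+1}+\frac14$, let
\[
J_{k,\ell}(z)=\int_{z-1/2}^{z+1/2}\frac{W(\zeta)}{F_k(\zeta)}\,e^{-2\pi i\ell\zeta}\,d\zeta .
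\]
This is well defined by \eqref{holo}. By \eqref{rec},
\[
J_{k,\ell}'(z)=(-1)^\ell\,\frac{V(z-1/2)}{G_k(z)\,q^{\ell}},
\]
which is holomorphic in the whole strip. Hence $J_{k,\ell}$ has a constant jump across $\R$. By the residue theorem, its upper boundary value exceeds the lower one by $w_m/F_k(m)$, where $m$ is an integer in $(\xi_k-\frac34,\xi_{k+1}+\frac34)$.

This jump equals $\kappa_k$. If $k_0\le k<k_1$, then $0\le m\le n$ and we use \eqref{wm}. If $k<k_0$, then $m\le0$, while $1/F_k(0)=0$. If $k\ge k_1$, then $m\ge n$, while $1/F_k(n)=0$. Consequently,
\[
R_{k,\ell}(y)\isdef\begin{cases}J_{k,\ell}(ny),&\Im y>0,\\ J_{k,\ell}(ny)+\kappa_k,&\Im y<0,\end{cases}
\]
extends holomorphically to a neighborhood of $S_k$. By \eqref{trans},
\begin{equation}\label{exact}
R_{j'',\ell}-R_{j',\ell}+\omega_jR_{j',\ell-1}=0\quad\text{on }\Upsilon_j,\qquad -N\le\ell\le N+1 .
\end{equation}
By Lemmas~\ref{lem:W} and~\ref{lem:stirling}, each of the quantities
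\begin{equation}\label{Rb}
|R_{k,\ell}'|\ \text{ on }S_k,\qquad |R_{k,\ell}|\ \text{ on }\partial_k^+,\qquad |R_{k,\ell}-\kappa_k|\ \text{ on }\partial^-_k
\end{equation}
is $\lesssim\mm\,e^{-nh_{k,\ell}}$.

Cut $S_k$ into $O(n^2)$ closed cells by a grid of mesh $1/n$. If $h_{k,\ell}\ge c$ on a path, then the cells that meet this path have a connected union, and $R_{k,\ell}$ oscillates by $\lesssim\mm e^{-nc}$ on each of them. Thus
\begin{equation}\label{Rosc}
|R_{k,\ell}(y)-R_{k,\ell}(\tilde y)|\lesssim\mm\,e^{-nD_{k,\ell}(y,\tilde y)},\qquad y,\tilde y\in S_k .
\end{equation}

Let $\rho^*_{k,\ell}(\nu)=R_{k,\ell}(\nu)$ at the nodes, for $|\ell|\le N$. The required bound for the forms \eqref{formA} follows from \eqref{Rb} and \eqref{Rosc}. By \eqref{exact}, the forms \eqref{formB} vanish unless $\ell=N+1$ or $\ell=-N$. In these two cases \eqref{conv} replaces $R_{k,N+1}$ with $\kappa_k$, and $R_{k,-N-1}$ with $0$. Join the node vertically to the bottom, respectively the top, of $\mathcal Q$. Then Lemma~\ref{lem:h}(i), \eqref{Rb} and \eqref{Rosc} give
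\[
|R_{k,N+1}-\kappa_k|\lesssim\mm\,e^{-nh_{k,N+1}},\qquad |R_{k,-N-1}|\lesssim\mm\,e^{-nh_{k,-N-1}}
\]
at the node. It remains to apply Lemma~\ref{lem:h}(ii) and $|\omega_j|=e^{2\pi n\Im\sigma_j}$.
\end{proof}

In the opposite direction, we rebuild $W$ from an approximate solution of the system. The gluing is the usual $\bar\partial$ solution of an additive Cousin problem.

\begin{lemma}\label{lem:lower}
If the nodes are adapted, then for all $\rho$ and $\lambda$,
\[
|\lambda|\,\mm\lesssim\NN(\rho,\lambda)\qquad\text{and}\qquad\|\rho\|\lesssim\NN(\rho,0).
\]
\end{lemma}

\begin{proof}
Write $\NN=\NN(\rho,\lambda)$.

\emph{Step 1: extension to the rectangles.} Fix $k$ and $|\ell|\le N$, omit them from the notation, and enumerate the marks of $S_k$. For $y\in S_k$, let $\nu(y)$ be the first mark that maximizes $D(y,\nu)$, and put $\hat\rho(y)=\rho(\nu(y))$. Joining paths at $y$, we see that $D(\nu(y),\nu)\ge D(y,\nu)$ for every mark $\nu$. So $\hat\rho(y)-\rho(\nu)$ is zero or a form of level at least $D(y,\nu)$, and
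\begin{equation}\label{ext1}
|\hat\rho(y)-\rho(\nu)|\le\NN e^{-nD(y,\nu)} .
\end{equation}
Now let $D_0=D(y,\tilde y)$. Then $\min\{D(y,\nu),D_0\}=\min\{D(\tilde y,\nu),D_0\}$ for every $\nu$. If $D(\tilde y,\nu(\tilde y))\ge D_0$, it follows that $D(y,\nu(\tilde y))\ge D_0$. Otherwise $D(y,\nu)=D(\tilde y,\nu)$ for all $\nu$, and $\nu(y)=\nu(\tilde y)$. In both cases $\hat\rho(y)-\hat\rho(\tilde y)$ is zero or a form of level at least $D_0$, so
\begin{equation}\label{ext2}
|\hat\rho(y)-\hat\rho(\tilde y)|\le\NN e^{-nD(y,\tilde y)} .
\end{equation}
For $|\ell|>N$, let $\hat\rho_{k,\ell}$ be the constant prescribed in \eqref{conv}.

Take $y\in\Upsilon_j$ and $-N\le\ell\le N+1$. As the nodes are adapted, we can move from $y$ along $\Upsilon_j$, without decreasing $h_{j'',\ell}$, to a node or to an endpoint of $\Upsilon_j$. By Lemma~\ref{lem:h}(i), we may move down if $\ell=N+1$ and up if $\ell=-N$. Let $\nu$ be the mark that we reach. If it is a node, the form \eqref{formB} at $\nu$ has level at least $h_{j'',\ell}(y)$. If it is $\partial^\pm$, the same expression vanishes, by \eqref{conv} and \eqref{trans}. By Lemma~\ref{lem:h}(ii), the three numbers
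\[
D_{j'',\ell}(y,\nu),\qquad D_{j',\ell}(y,\nu),\qquad D_{j',\ell-1}(y,\nu)-2\pi\Im\sigma_j
\]
are at least $h_{j'',\ell}(y)$. Hence \eqref{ext1} gives
\begin{equation}\label{ext3}
\bigl|\hat\rho_{j'',\ell}(y)-\hat\rho_{j',\ell}(y)+\omega_j\hat\rho_{j',\ell-1}(y)\bigr|\le4\NN e^{-nh_{j'',\ell}(y)} .
\end{equation}

\emph{Step 2: local models for $\lambda W$.} For $y\in S_k$, define
\[
f_{k,y}(z)=F_k(z)\Bigl(\sum_{|\ell|\le N}\hat\rho_{k,\ell}(y)\,q^\ell+\lambda\kappa_k\frac{q^{N+1}}{1-q}\Bigr).
\]
Let $S_\infty$ be the closure of $\C\setminus\mathcal Q$, and put $f_{\infty,y}=0$ for $y\in S_\infty$. By \eqref{wm}, we have $w_m=\kappa_kF_k(m)$ at every integer of the first strip in \eqref{holo}; both sides vanish if $k<k_0$ or $k\ge k_1$. Comparing residues, we see that $f_{k,y}-\lambda W$ is holomorphic in $|z-ny|<\frac14$.

We claim that
\begin{equation}\label{close}
|f_{k,y}(z)-f_{\tilde k,\tilde y}(z)|\lesssim\NN\qquad\text{if }|y-\tilde y|\le\tfrac1n,\quad |z-ny|\le1,\quad z\text{ is regular}.
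\end{equation}
Following the segment from $y$ to $\tilde y$, we reduce \eqref{close} to a bounded number of comparisons of three kinds. In each of them we use Lemma~\ref{lem:stirling}.

Within one rectangle, we apply \eqref{ext2} and the modulus of continuity of the heights.

At a point $y\in\Upsilon_j$, it follows from \eqref{trans} that $(f_{j'',y}-f_{j',y})/F_{j''}$ is a Laurent polynomial in $q$, whose coefficients are the expressions estimated in \eqref{ext3}.

At a point $y\in\partial_k^\pm$ we must show that $|f_{k,y}(z)|\lesssim\NN$. For $y\in\partial_k^+$, the finite sum is controlled by \eqref{ext1}. If $\kappa_k\neq0$, then $0<k<N$, so $y$ is on the top side of $\mathcal Q$. Lemma~\ref{lem:h}(i) then gives $D_{k,N}(\partial_k^+,\partial_k^-)\ge h_{k,N}(y)$. Therefore $|\lambda\kappa_k|\le\NN e^{-nh_{k,N}(y)}$, and this controls the last term, because $q/(1-q)$ is bounded. For $y\in\partial_k^-$ we write
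\[
\frac{f_{k,y}}{F_k}=\sum_{|\ell|\le N}\bigl(\hat\rho_{k,\ell}(y)-\lambda\kappa_k\bigr)q^\ell+\lambda\kappa_k\frac{q^{-N}}{1-q}
\]
and argue in the same way with $h_{k,-N}$. This proves \eqref{close}.

\emph{Step 3: gluing.} Let $z_\alpha$ run over the lattice $\frac1{40}(\Z+i\Z)$. Take a smooth partition of unity $(\phi_\alpha)$ by translates of one function, with $\phi_\alpha$ supported in $|z-z_\alpha|<\frac1{20}$. Put $g_\alpha=f_{k,y}-\lambda W$, where $y=z_\alpha/n$ and $k$ is any index with $y\in S_k$. If $|z_\alpha-z_\beta|\le\frac1{10}$, then $g_\alpha-g_\beta$ is holomorphic in $|z-z_\beta|<\frac3{20}$. By \eqref{close} on a regular circle and the maximum principle, $|g_\alpha-g_\beta|\lesssim\NN$ for $|z-z_\beta|\le\frac1{10}$.

The function $g=\sum\phi_\alpha g_\alpha$ is smooth. For $|z-z_\beta|<\frac1{20}$, both
\[
g-g_\beta=\sum_\alpha\phi_\alpha\,(g_\alpha-g_\beta)\qquad\text{and}\qquad\bar\partial g=\sum_\alpha(\bar\partial\phi_\alpha)(g_\alpha-g_\beta)
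\]
are $\lesssim\NN$ in modulus. At distance greater than $1$ from $n\mathcal Q$ we have $g=-\lambda W$, which is holomorphic and vanishes at infinity. The Cauchy--Pompeiu formula now gives $|g|\lesssim\NN$ in $\C$. In particular, $|\lambda W|\lesssim\NN$ on $|z|=2nM$. Integrating against $(z/n)^j$ for $j<d$, we obtain $|\lambda|\mm\lesssim\NN$.

Finally, let $\lambda=0$, and let $y\in S_k$ be a node. The bounds for $g$ and $g-g_\beta$, together with \eqref{close}, give $|f_{k,y}|\lesssim\NN$ on a regular circle centered at $ny$. By Lemma~\ref{lem:stirling} and the maximum principle,
\[
\Bigl|\sum_{|\ell|\le N}\hat\rho_{k,\ell}(y)\,e^{2\pi i\ell ny}\,e^{2\pi i\ell v}\Bigr|\lesssim\NN e^{-nh_{k,0}(y)},\qquad |v|\le\tfrac1{10}.
\]
All norms on the span of the functions $e^{2\pi i\ell v}$, $|\ell|\le N$, are equivalent. Thus $|\hat\rho_{k,\ell}(y)|\lesssim\NN e^{-nh_{k,\ell}(y)}$, and \eqref{ext1} yields $\|\rho\|\lesssim\NN$.
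\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
By \eqref{triv} and Lemma~\ref{lem:upper}, for any nodes,
\begin{equation}\label{iso}
\NN(\rho+\lambda\rho^*,\lambda)\lesssim\|\rho\|+|\lambda|\mm .
\end{equation}
For adapted nodes the reverse inequality holds as well. Indeed, Lemma~\ref{lem:lower} bounds $|\lambda|\mm$ by the left-hand side, and then
\[
\|\rho\|\lesssim\NN(\rho,0)\le\NN(\rho+\lambda\rho^*,\lambda)+|\lambda|\,\NN(\rho^*,1)\lesssim\NN(\rho+\lambda\rho^*,\lambda).
\]
Consider the matrix that maps the vector with entries $\rho_{k,\ell}(\nu)e^{nh_{k,\ell}(\nu)}$ and $\lambda\mm$ to the vector with entries $L(\rho+\lambda\rho^*,\lambda)e^{n\lev L}$. By \eqref{iso}, its $e+1$ singular values are $\lesssim1$ for all nodes, and they are $\asymp1$ for adapted nodes. The substitution $(\rho,\lambda)\mapsto(\rho+\lambda\rho^*,\lambda)$ has determinant $1$. So the maximal minors of this matrix have moduli
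\[
\frac{|T_I(\bm\omega)|}{\mm}\,\exp\Bigl(n\sum_{L\in I}\lev L-n\sum_{k,\ell,\nu}h_{k,\ell}(\nu)\Bigr).
\]
By the Cauchy--Binet formula, the largest of them is comparable to the product of the singular values. Maximizing over the nodes, we obtain \eqref{size}.
\end{proof}

\subsection{Zeros in the asymptotic regime}

We return to the sequence \eqref{pn}, under the sole assumption \eqref{AB}. Fix $K$ larger than $1$ and than all $|A_i|$ and $|B_j|$. For each large $n$ choose an arrangement, denote the vector $\bm\omega$ by $\bm\omega_n$, and put
\[
\tau_I(n)\isdef\frac1n\log\frac{|T_I(\bm\omega_n)|}{\max_{J\in\II}|T_J(\bm\omega_n)|}\in[-\infty,0].
\]

\begin{definition}
A subsequence has \textbf{profile} $\tau=(\tau_I)_{I\in\II}$ if the arrangement is constant along it and $\tau_I(n)\to\tau_I\in[-\infty,0]$ for every $I$. We regard the arrangement as part of the profile. With $\sigma^\infty_j=-\lim c_j/n$, we define
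\begin{equation}\label{U}
U_\tau(x)\isdef\max_{I\in\II}\bigl\{\tau_I+E_I(x;\bm\sigma^\infty)\bigr\},\qquad x\in\C\setminus\R .
\end{equation}
\end{definition}

The entries of $\bm\sigma^\infty$ are $0$, $1$, and the numbers $-A_i$ and $-B_j$. Since $\max_I\tau_I=0$, the function $U_\tau$ is finite and continuous. We can now state the main result.

\begin{theorem}\label{thm:main}
Let $s,t\ge0$, and let the complex parameters in \eqref{pn} satisfy \eqref{AB}.
\begin{enumerate}
\item[(i)] Along a subsequence with profile $\tau$, the measures $\chi(p_n)$ converge to a probability measure $\mu_\tau$ on $\overline\C$, whose potential equals $U_\tau$ plus a constant almost everywhere. Thus
\[
\mu_\tau=\frac1{2\pi}\Delta U_\tau\quad\text{in }\C,
\]
and the remaining mass is at $\infty$.
\item[(ii)] The weak-* limit points of $\chi(p_n)$ are exactly the measures $\mu_\tau$, where $\tau$ runs over the profiles of subsequences.
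\item[(iii)] We have $\mu_\tau=\mu_{\tilde\tau}$ if and only if $U_\tau-U_{\tilde\tau}$ is constant. Hence $\chi(p_n)$ converges if and only if this holds for every two profiles of its subsequences.
\end{enumerate}
\end{theorem}

\begin{proof}
Along a subsequence with profile $\tau$, Theorem~\ref{thm:size} and Lemma~\ref{lem:E} provide constants $C_n'$ such that
\[
\frac1n\log\|p_n\|_x+C_n'\longrightarrow U_\tau(x),\qquad x\in\C\setminus\R .
\]
Let $\mu$ be any limit point of $\chi(p_n)$ along this subsequence. By Lemma~\ref{lem:pot}, $u_\mu-U_\tau$ is constant almost everywhere. This determines $\mu$, and (i) follows by weak-* compactness. The set $[-\infty,0]^\II$ is compact and there are finitely many arrangements, so every subsequence contains one that has a profile. This gives (ii). Assertion (iii) follows from (i) and (ii), because a measure and its potential determine each other and $U_\tau$ is continuous.
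\end{proof}

The maximum in \eqref{U} has many terms, but locally it reduces to at most $d$, one for each root of \eqref{curve}.

\begin{theorem}\label{thm:structure}
Given $\bm A$ and $\bm B$, there is a finite union of analytic arcs and points whose complement consists of finitely many simply connected domains $\Omega$ with the following property. In $\Omega$ the distinct roots $y_1,y_2,\dots$ of \eqref{curve} are holomorphic, and for every profile $\tau$,
\begin{equation}\label{maxH}
U_\tau=\max_k\Bigl\{H_k+\max_{I\in\II(\Omega,k)}(\tau_I+e_I)\Bigr\},\qquad H_k(x)\isdef\Re\int^x y_k(\zeta)\,\frac{d\zeta}\zeta .
\end{equation}
Here $\II(\Omega,k)$ is the set of those $I$ for which $E_I-H_k$ is a constant $e_I$ in $\Omega$, and an empty maximum is $-\infty$.

Apart from possible atoms at $0$, $1$ and $\infty$, each $\mu_\tau$ is carried by finitely many analytic arcs. On them,
\begin{equation}\label{density}
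d\mu_\tau=\frac{|y_+-y_-|}{2\pi|x|}\,|dx|,
\end{equation}
where $y_\pm$ are the roots of \eqref{curve} with which $x\,\GG_{\mu_\tau}(x)$ coincides on the two sides.
\end{theorem}

\begin{proof}
Take a partition as in Section~\ref{sec:omin} for the functions $E_I(\,\cdot\,;\bm\sigma^\infty)$ of all the arrangements in which $\Re\sigma_j^\infty$ is nondecreasing. We choose it compatible with $\R$, and with the finite set of $x$ at which the number of distinct roots of \eqref{curve} drops. Let $\Omega$ be one of its domains.

Suppose that $U_\tau=\tau_I+E_I$ on a disk in $\Omega$. By Lemma~\ref{lem:pot} and Theorem~\ref{thm:main}, the continuous function $2x\,\partial E_I$ is a root of \eqref{curve} there, so it equals some $y_k$. By analyticity, $I\in\II(\Omega,k)$. Since $\II$ is finite, such disks have a dense union in $\Omega$, and \eqref{maxH} follows by continuity.

Next refine the partition so that $U_\tau$ is analytic on each domain. Then $y=x\,\GG_{\mu_\tau}(x)$ is a holomorphic root of \eqref{curve} on each of them. It is locally bounded in $\C\setminus\{0,1\}$, which excludes atoms there. The positive measure $\mu_\tau=\frac1\pi\bar\partial(y/x)$ is then given by the jump formula \eqref{density}.
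\end{proof}

\begin{corollary}\label{cor:S}
If no $A_i$ lies in $[-1,0]$, then every limit point $\mu$ of $\chi(p_n)$ has compact support in $\C$. If, in addition, no $B_j$ equals $-1$, then \eqref{Str} holds. The parameters may be complex, and $A_i=B_j$ is allowed.
\end{corollary}

\begin{proof}
For large $n$, the ratio of the coefficients of $x^m$ and $x^{m+1}$ in \eqref{series} is at most $C(m+1)/(n-m)$ in modulus. So the monic multiple of $p_n$ is bounded by $(1+C)^n$ on $|x|=1$. By Jensen's formula, $\int\log^+|\zeta|\,d\chi(p_n)\le\log(1+C)$, and thus $\mu(\C)=1$. For $y=x\,\GG_\mu(x)$, it follows that $y(rx)\to1$ in $L^1_{\rm loc}$ as $r\to\infty$.

As $x\to\infty$, exactly one root $y_0$ of \eqref{curve} tends to $1$, and the others stay away from $1$. Hence $y=y_0$ in at least one of the sectors at infinity cut out by the arcs of the last proof. If $y$ were another root in an adjacent sector, then \eqref{density} would give infinite mass to the arc between them. So $y=y_0$ near $\infty$, and the support is compact.

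If no $B_j$ equals $-1$, the first moment $\prod(1+B_j)/\prod(1+A_i)$ of $\mu$ is nonzero. By definition, $\mathcal S_\mu(z)=(z+1)/(zx)$ with $z=y-1$. Substituting $x$ from \eqref{curve} gives \eqref{Str}.
\end{proof}

\begin{remark}
The endpoint $A_i=0$ is allowed in \eqref{old}, but it cannot be allowed in Corollary~\ref{cor:S} without a further condition on $\bm a_n$. For $s=t=1$, $a_n=e^{-n^2}$ and $b_n=n$, we have $|p_n(x)-1|\le e^{-n^2}(1+|x|)^n$, so all the zeros tend to $\infty$. Theorems~\ref{thm:main} and~\ref{thm:structure} cover such sequences.
\end{remark}

\section{Linearly varying parameters}\label{sec:linear}

\subsection{Zero asymptotics}

Let
\begin{equation}\label{lin}
\bm a_n=n\bm A+\bm a,\qquad\bm b_n=n\bm B+\bm b,
\end{equation}
where the four complex vectors are arbitrary, provided that $p_n$ is defined for large $n$. Consider the point $g=(e^{2\pi i\Re\bm A},e^{2\pi i\Re\bm B})$ of the $(s+t)$-dimensional torus. Let $\mathbb G$ be the closed subgroup that it generates, and let $n_0$ be the number of connected components of $\mathbb G$.

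\begin{theorem}\label{thm:linear}
Assume \eqref{lin}.
\begin{enumerate}
\item[(i)] Outside a set of degrees of density zero, $\chi(p_n)$ converges along each residue class modulo $n_0$.
\item[(ii)] If $\Re\bm A$ and $\Re\bm B$ are rational, then $n_0$ is their least common denominator, and no exceptional set is needed.
\item[(iii)] For any $\Im\bm a,\Im\bm b$ and almost all $\Re\bm a,\Re\bm b$, the whole sequence converges, to a measure that depends only on $\bm A$ and $\bm B$.
\end{enumerate}
\end{theorem}

\begin{proof}
The $\xi_j$ are affine in $n$, so we may use one arrangement for all large $n$. Grouping monomials by their rate of growth, write
\[
T_I(\bm\omega_n)=\sum_m r_m^n\,\psi_m(g^n),\qquad r_1>r_2>\dots>0,
\]
with trigonometric polynomials $\psi_m$. Along a residue class modulo $n_0$, the points $g^n$ are equidistributed in one component $\mathbb G'$ of $\mathbb G$, by Weyl's theorem. If every $\psi_m$ vanishes on $\mathbb G'$, then $T_I(\bm\omega_n)=0$ on this class. Otherwise, let $\psi_m$ be the first that does not. Its zero set in $\mathbb G'$ is null, so $|\psi_m(g^n)|\ge1/n$ outside a set of density zero. Outside this set, $\frac1n\log|T_I(\bm\omega_n)|\to\log r_m$. Since $\II$ is finite, Theorem~\ref{thm:main} gives (i). In case (ii), $\mathbb G'$ is a point and $\psi_m(g^n)$ is constant on the class.

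For (iii), let $T^\#(\bm\omega)$ be the largest modulus of a term of $T$ at $\bm\omega$. As a function of $(\Re\bm a,\Re\bm b)\in[0,1]^{s+t}$, the quantity $\log(|T_I(\bm\omega_n)|/T_I^\#(\bm\omega_n))$ is bounded in $L^2$, uniformly in $n$. In one variable this follows by factoring the polynomial, and in general by induction on the number of variables. As $\sum n^{-2}<\infty$, we obtain, almost everywhere,
\begin{equation}\label{nocancel}
\log|T_I(\bm\omega_n)|=\log T_I^\#(\bm\omega_n)+o(n),\qquad I\in\II .
\end{equation}
Under \eqref{nocancel} the profile exists, and it depends only on $\bm A$, $\bm B$ and the arrangement.

It remains to see that the measure does not depend on the arrangement. For $j\ne k_0,k_1$, take the auxiliary parameters $c_j=-n\sigma_j^\infty+d_j+in^{\alpha_j}$, with distinct $\alpha_j\in(0,1)$. Choose the real constants $d_j$ so that $\xi_j=\xi_k$ whenever $\Re\sigma_j^\infty=\Re\sigma_k^\infty$. For large $n$, every arrangement with nondecreasing $\Re\sigma_j^\infty$ is valid for this one sequence. The ratio of the moduli of two distinct monomials tends to $0$ or $\infty$, so \eqref{nocancel} holds for each arrangement. Therefore all the measures in question are limits of the same convergent sequence.
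\end{proof}

\begin{remark}
The exceptional set in (i) cannot be dropped. Take $s=0$, $t=1$ and $b_n=nB+1$, with an irrational $B\in(-1,0)$ such that $\liminf\dist(nB,\Z)^{1/n}<1$. Then $n_0=1$, but the sequence diverges by \cite[Theorem 1.2]{KM}.
\end{remark}

\subsection{Real slopes: a geometric formula}

If $\bm A$ and $\bm B$ in \eqref{lin} are rational, then $\bm\omega_n$ is constant on each residue class. The same happens for $\bm a_n=\lfloor n\bm A\rfloor+\bm a$ and $\bm b_n=\lfloor n\bm B\rfloor+\bm b$, with any real $\bm A,\bm B$. In such cases the potential can be described without nodes or determinants.

We form the heights with the real vector $\bm\sigma^\infty$, and take $\lambda=1$ in \eqref{conv}. A number $\vartheta$ is \textbf{unobstructed} at $x$ if there are locally constant functions
\[
\rho_{k,\ell}:\{y\in S_k:\ h_{k,\ell}(y)>\vartheta\}\to\C,\qquad|\ell|\le N,
\]
equal to $0$ on $\partial_k^+$ and to $\kappa_k$ on $\partial_k^-$, such that
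\[
\rho_{j'',\ell}=\rho_{j',\ell}-\omega_j\rho_{j',\ell-1}\quad\text{on }\Upsilon_j\cap\{h_{j'',\ell}>\vartheta\},\qquad-N\le\ell\le N+1 .
\]
All three terms are defined there, by Lemma~\ref{lem:h}(ii).

\begin{proposition}
If the arrangement and $\bm\omega_n$ are constant along a subsequence, then it has a profile $\tau$, and $U_\tau(x)$ is the infimum of the numbers that are unobstructed at $x$.
\end{proposition}

\begin{proof}
The numbers $T_I(\bm\omega_n)$ are constant. So the profile exists, and $U_\tau=\lim\frac1n\log\mm$ by \eqref{size}. By Lemmas~\ref{lem:upper} and~\ref{lem:lower}, $\mm$ is $\asymp$ the supremum over the nodes of $\min_\rho\NN(\rho,1)$. This remains true without \eqref{gen}: the inequalities pass to the limit under imaginary perturbations, because for fixed $n$ the vectors $\rho^*$ stay bounded, by \eqref{Rb}.

Call a set of forms inconsistent if it has no common zero with $\lambda=1$. Let $\vartheta^*$ be the maximum, over inconsistent sets, of their smallest level. The forms do not depend on $n$. On each inconsistent set, $\max_L|L(\rho,1)|$ is bounded below by a positive constant, and for each consistent set we can fix a solution. Hence $\min_\rho\NN(\rho,1)\asymp e^{n\vartheta^*}$, where the constants now depend on $\bm\omega$. By continuity of the levels, $U_\tau(x)$ is the maximum of $\vartheta^*$ over the nodes, computed at $\bm\sigma^\infty$.

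If $\vartheta$ is unobstructed, the values of the functions $\rho_{k,\ell}$ at the nodes annihilate all the forms of level greater than $\vartheta$. So $\vartheta^*\le\vartheta$ for any nodes. Conversely, take adapted nodes and a common zero $(\rho,1)$ of the forms of level greater than $\vartheta^*$. In Step 1 of Lemma~\ref{lem:lower}, each expression estimated in \eqref{ext1}--\eqref{ext3} was written as a combination of forms. For real $\bm\sigma$, their levels are at least the height or pass height on the right-hand side. Thus the functions $\hat\rho_{k,\ell}$ show that $\vartheta^*$ is unobstructed.
\end{proof}

\section{A further example: nonlinear resonances}\label{sec:examples}

In \cite{KM,KMF} the limit is selected by the numbers
\begin{equation}\label{rates}
\lim_n\dist\bigl(\Phi(\bm a_n,\bm b_n),\Z\bigr)^{1/n}
\end{equation}
for a few linear forms $\Phi$ with integer coefficients. One could hope to replace the polynomials $T_I$ by such forms in general. This is impossible, even if all the forms are used.

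\begin{theorem}\label{thm:nonlinear}
For $s=t=3$ there are two sequences of positive parameters, with the same $\bm A$ and $\bm B$ satisfying \eqref{old}, such that:
\begin{enumerate}
\item[(i)] for every linear form $\Phi$ with integer coefficients, the limits \eqref{rates} exist and agree;
\item[(ii)] both sequences of zero-counting measures converge, and their limits are different.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mathcal H\subset\R^6$ be the hyperplane $\sum u_k=\sum v_k$. For $(\bm u,\bm v)\in\mathcal H\cap(0,1)^6$ with $u_1>u_2>u_3$ and $v_1>v_2>v_3$, and for $0\le\alpha\le1$, put
\[
a_k=1+\lfloor\alpha n\rfloor+u_ke^{-n},\qquad b_k=1+v_ke^{-n},\qquad k=1,2,3 .
\]
Then $\bm A=(\alpha,\alpha,\alpha)$ and $\bm B=\bm 0$, so \eqref{old} holds if $\alpha>0$. Write $\varkappa=\sum u_k^2-\sum v_k^2$.

We choose two such points that lie on no rational hyperplane through the origin other than $\mathcal H$, one with $\varkappa\ne0$ and one with $\varkappa=0$. For the second, take
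\[
u_k=c+r\cos(\varphi+2\pi k/3),\qquad v_k=c+r\cos(\psi+2\pi k/3),
\]
and reorder the coordinates. These vectors span $\mathcal H$ and are analytic in $(c,r,\varphi,\psi)$, so almost every choice with $0<r<\min\{c,1-c\}$ will do. For both points, \eqref{rates} equals $0$ if $\Phi$ vanishes on $\mathcal H$, and $1/e$ otherwise. This proves (i).

The arrangement is always $(a_1,a_2,a_3,b_1,b_2,b_3,b_0,a_0)$. Each $T_I(\bm\omega_n)$ is an entire function of $e^{-n}$ that does not depend on $\alpha$. Hence the two sequences have profiles $\tau$ and $\tilde\tau$ that are independent of $\alpha$, and their zero-counting measures converge. With $K=3$, Lemma~\ref{lem:E} shows that $U_\tau(x)$ and $U_{\tilde\tau}(x)$ are continuous in $\alpha$. If their difference is nonconstant for $\alpha=0$, it is therefore nonconstant for small $\alpha>0$. By Theorem~\ref{thm:main}, it suffices to show that the two limits differ in the degenerate case $\alpha=0$.

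In that case, uniformly in $m$,
\[
\frac{\raising{\bm a_n}{m}}{\raising{\bm b_n}{m}}=\prod_{l=1}^m\prod_{k=1}^3\frac{1+u_ke^{-n}/l}{1+v_ke^{-n}/l}=1-\frac\varkappa2\,e^{-2n}\sum_{l=1}^m\frac1{l^2}+O(e^{-3n}).
\]
Thus $p_n(x)=(1-x)^n+O\bigl(e^{-2n}(1+|x|)^n\bigr)$. For large $n$ all the zeros lie in $|x|<2$, and the modulus of the leading coefficient tends to $1$. Let $\mu$ be the limit measure, and let $\mathcal U(x)=\int\log|x-\zeta|\,d\mu(\zeta)$. Then $\frac1n\log|p_n|\to \mathcal U$ in $L^1_{\rm loc}$. By upper semicontinuity of the kernel, we also have $\limsup\frac1n\log|p_n(1)|\le \mathcal U(1)$.

From the identity
\[
\sum_{m=1}^n(-1)^m\binom nm\sum_{l=1}^m\frac1{l^2}=\frac1n\sum_{l=1}^n\binom nl\frac{(-1)^l}{l}=-\frac1n\sum_{l=1}^n\frac1l
\]
we obtain
\[
p_n(1)=\frac{\varkappa\,e^{-2n}}{2n}\sum_{l=1}^n\frac1l+O(2^ne^{-3n}).
\]
So $\mathcal U(1)\ge-2$ if $\varkappa\ne0$. If $\varkappa=0$, then $\mathcal U(x)\le\max\{\log|1-x|,\ \log(1+|x|)-3\}$ almost everywhere. The sub-mean value inequality then gives $\mathcal U(1)\le\log2-3<-2$. The two limits are therefore different.
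\end{proof}

\end{document}
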